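\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{const}[thm]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Real}{\mathcal{G}}
\newcommand{\Th}{\mathbf{T}}

\begin{document}

\title{Non-Fanout Inflation Is Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the correlations which a causal structure can produce
when its unobserved systems may belong to any operational probabilistic
theory. Non-fanout inflation gives a hierarchy of linear programs which every
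such correlation must pass. We prove the converse, for every finite causal
structure: a correlation which passes all levels is realized exactly in a
causal theory, closed under randomization, coarse-graining and classical
control. The realizable correlations therefore form a compact set, and the
linear programs converge to the minimum of any polynomial on this set. We then
show that local tomography cannot be detected by a causal inequality. There is
a single locally tomographic theory, with systems of infinite dimension, whose
correlations are dense in the realizable ones in every causal structure.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A causal structure constrains the statistics of an experiment in two
ways. Some constraints, such as Bell inequalities, depend on the physical
nature of the unobserved systems. Others hold whatever these systems are.
Henson, Lal and Pusey~\cite{HLP} made the second notion precise by allowing the
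unobserved systems to come from an arbitrary operational probabilistic theory
in the sense of Chiribella, D'Ariano and Perinotti~\cite{CDP}. For a Bell
experiment the resulting correlations are the non-signalling ones. For a
general causal structure the definition quantifies over all theories, and it
does not by itself provide a test.

The main source of necessary conditions is the inflation technique of Wolfe,
Spekkens and Fritz~\cite{WSF}. One takes several copies of the devices of the
experiment, connects them in a new way, and asks whether the new experiment can
have statistics consistent with the old one. Since a general system cannot be
copied, each output of a device may be used only once. Inflations of this kind
are called \emph{non-fanout}, and they lead to a hierarchy of linear programs.
The completeness problem asks whether this hierarchy finds all the
constraints: does a correlation which passes every level come from some theory?

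In this paper we answer the question affirmatively. The main results are:
(1)~in every finite causal structure, a correlation is realizable in some
causal theory iff it passes all levels of the non-fanout hierarchy
(Theorem~\ref{complete}); (2)~the hierarchy converges to the optimum of every
polynomial on the realizable set, and in particular computes the distance to
this set from below (Corollary~\ref{opt}); (3)~one theory realizes all of these
correlations (Corollary~\ref{universal}); (4)~one \emph{locally tomographic}
theory realizes a dense set of them (Theorem~\ref{dense}). The last result is
perhaps the least expected. Local tomography says that a joint state is
determined by measurements on its parts, and it is a standing assumption in much
of the literature~\cite{Barrett}. The theories built for~(1) have no reason to
satisfy it. We show that it can be restored by an arbitrarily small
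perturbation.

For classical latent variables, where copying is allowed, completeness of
inflation was proved by Navascu\'es and Wolfe~\cite{NW}. We use their device of
turning a polynomial into a linear function on disjoint copies of the
experiment. For quantum systems there is the hierarchy of Wolfe et
al.~\cite{QI}, and a convergent variant due to Ligthart, Gachechiladze and
Gross~\cite{LGG}. The work closest to ours is that of Gisin et
al.~\cite{Gisin} on no-signalling and independence, and of Coiteux-Roy, Wolfe
and Renou~\cite{CWR} on causality and device replication. There the existence
of consistent statistics on inflated networks serves as the principle, or
definition, from which constraints are derived. What we add is the passage from
such statistics back to a theory, for arbitrary causal structures, together
with the result on local tomography. We know of no earlier proof of either.

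Two further ingredients are borrowed. The theory is obtained by dividing a free
category by the morphisms which no closed diagram detects. This is the
universal construction of topological quantum field theory~\cite{BHMV}; on each
system it is the biextensional collapse of the Chu space of states and
effects~\cite{Pratt}. The perturbation rests on an algebraic independence
statement, modelled on the independence of the densities of connected graphs
due to Erd\H{o}s, Lov\'asz and Spencer~\cite{ELS}. We prove the versions that
we need.

\smallskip

The paper is arranged as follows. Section~2 defines theories, causal
structures and inflations. Section~3 studies the linear programs and their
limit. Section~4 constructs a theory from this limit and proves completeness.
Section~5 treats local tomography.

\section{Theories, causal structures and circuits}

\noindent We begin by fixing the notion of a theory. Monoidal categories are
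taken to be strict, with unit object $I$, and their objects are called
\emph{systems}.

\begin{defn}\label{theory}
A \emph{theory} is a symmetric monoidal category whose hom-sets are real vector
spaces, with $\circ$ and $\otimes$ bilinear and $\mathrm{End}(I)=\R$, together
with a \emph{discarding} morphism $u_S:S\to I$ for each system $S$ and a
collection of \emph{tests}. A test from $S$ to $T$ is a finite family
$(f_a)_{a\in A}$ of morphisms $S\to T$, called its \emph{events}. We require
the following.
\begin{enumerate}
\item[(T1)] Identities, symmetries and discardings are tests with one outcome.
Moreover $u_I=1$ and $u_{S\otimes T}=u_S\otimes u_T$.
\item[(T2)] Tests are closed under parallel composition
$(f_a\otimes g_b)_{(a,b)}$; under coarse-graining
$(\sum_{\pi(a)=b}f_a)_{b\in B}$ along any map $\pi:A\to B$ of finite sets; and
under controlled composition $(g^a_b\circ f_a)_{(a,b)}$, where $(f_a)_a$ is a
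test from $S$ to $T$ and each $(g^a_b)_b$ is a test from $T$ to $U$.
\item[(T3)] The tests from $I$ to $I$ are exactly the finite probability
distributions.
\item[(T4)] (Causality.) Every test from $S$ to $T$ satisfies
$\sum_a u_T\circ f_a=u_S$.
\item[(T5)] The events span the hom-sets. If $f:S\to T$ is not zero, there are
a system $R$ and events $\rho:I\to S\otimes R$ and $\eta:T\otimes R\to I$ with
$\eta\circ(f\otimes\id_R)\circ\rho\ne0$.
\end{enumerate}
Morphisms $I\to S$ are called \emph{states}. The theory is \emph{locally
tomographic} if for every non-zero state $\rho$ of $S\otimes T$ there are events
$\eta:S\to I$ and $\eta':T\to I$ with $(\eta\otimes\eta')\circ\rho\ne0$.
\end{defn}

This is the usual linear form of a causal operational probabilistic theory
\cite{CDP}. Random choices among tests are available by (T2) and (T3). No bound
is placed on dimensions.

\begin{defn}
A \emph{causal structure} $\Gamma$ is a finite directed acyclic graph on a
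non-empty vertex set $V$, each edge of which is either a \emph{system edge} or a
\emph{classical edge}, together with finite non-empty sets $X_v$ of settings and
$A_v$ of outcomes for $v\in V$. Let $\mathrm{pa}(v)$ be the set of vertices with
a classical edge into $v$. A \emph{device} of $\Gamma$ is a triple $d=(v,x,s)$
with $x\in X_v$ and $s\in\prod_{w\in\mathrm{pa}(v)}A_w$.

A \emph{realization} of $\Gamma$ in a theory assigns a system $S_e$ to each
system edge $e$, and to each device $d=(v,x,s)$ a test $(f^d_a)_{a\in A_v}$ from
the product of the systems entering $v$ to the product of those leaving $v$. For
$x\in\prod_vX_v$ and $a\in\prod_vA_v$, let $P(a|x)$ be the scalar obtained by
placing the event $f^{d}_{a_v}$, with $d=(v,x_v,a|_{\mathrm{pa}(v)})$, at each
vertex $v$ and composing along the system edges. We call $P$ the
\emph{correlation} of the realization. The set of all correlations of
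realizations of $\Gamma$, in all theories, is denoted by $\Real(\Gamma)$.
\end{defn}

The structures of~\cite{HLP} are those in which there are no settings and each
vertex either has a single outcome and only system edges leaving it (a latent
vertex), or has only classical edges leaving it (an observed vertex). A
\emph{network} is a structure in which all edges are system edges and go from a
source, with one setting and one outcome, to a party.

Inflations depend only on the devices and on the types of their ports. It will
be useful to isolate these data.

\begin{defn}
A \emph{signature} consists of a set of \emph{types}, each with a height in
$\N$, and a set of \emph{devices}. Each device $d$ has finite ordered sets
$\In(d)$ and $\Out(d)$ of types and a finite non-empty outcome set $A_d$. Every
type in $\In(d)$ must be of smaller height than every type in $\Out(d)$.

A \emph{circuit} $C$ is a finite set of \emph{nodes} $i$, each labelled by a
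device $d_i$, together with the choice, for each node $i$ and each
$e\in\In(d_i)$, of a node $j$ with $e\in\Out(d_j)$. We say that the output
$(j,e)$ \emph{feeds} the input $(i,e)$. We require that each output feed at most
one input.
\end{defn}

The last requirement is the absence of fanout. Circuits have no directed cycles,
since heights increase along a path. The \emph{ancestors} of a node $i$ are the
nodes from which $i$ can be reached, including $i$ itself. A node is
\emph{terminal} if none of its outputs is used. We put $A_C=\prod_{i\in C}A_{d_i}$
and write $C\sqcup D$ for the disjoint union. An \emph{embedding} $C\to D$ is an
injection of nodes which preserves labels and feeding. Its image is closed under
taking ancestors, so it arises from $D$ by deleting terminal nodes one at a time.

The signature of $\Gamma$ has the system edges as types, the height of an edge
being the position of its tail in a fixed topological order. Its devices are the
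devices of $\Gamma$. Its circuits are the non-fanout inflations of $\Gamma$. As
in~\cite{QI}, the values of classical parents are treated as settings. For a pair
$\lambda=(x,a)$, the original experiment is the circuit $C_\lambda$ which has one
node $v$, labelled $(v,x_v,a|_{\mathrm{pa}(v)})$, for each $v\in V$, and which is
wired along the system edges. We write $a_\lambda=a$ and $P(\lambda)=P(a|x)$.

\begin{defn}
A \emph{law} on a signature assigns to each circuit $C$ a probability
distribution $p_C$ on $A_C$, in such a way that for each embedding $C\to D$ the
distribution $p_C$ is the corresponding marginal of $p_D$. A law is
\emph{multiplicative} if $p_{C\sqcup D}=p_C\otimes p_D$ for all $C$ and $D$. For
a law on the signature of $\Gamma$ we put
$P^p(\lambda)=p_{C_\lambda}(a_\lambda)$.
\end{defn}

The next result is the familiar soundness of inflation~\cite{WSF}.

\begin{prop}\label{sound}
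If $P\in\Real(\Gamma)$, then $P=P^p$ for a multiplicative law $p$.
\end{prop}

\begin{proof}
Fix a realization. Given a circuit $C$ and $c\in A_C$, place the event
$f^{d_i}_{c_i}$ at each node $i$, compose along the wires, and discard all unused
outputs. By the coherence theorem for symmetric monoidal categories~\cite{JS},
this gives a scalar $p_C(c)$ which depends only on the isomorphism class of
$(C,c)$. By (T1) and (T2) these scalars form a test from $I$ to $I$, so $p_C$ is
a probability distribution. By (T4), summing over the outcome of a terminal node
deletes that node and discards its inputs. Hence $p$ is a law. A disjoint union
is evaluated as a tensor product of scalars, so $p$ is multiplicative. Finally,
$P^p=P$ by definition.
\end{proof}

{\bf Remark}. The proof uses only that closed diagrams of tests have
probabilities, and causality. So Proposition~\ref{sound} also holds for less
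demanding notions of a theory, such as that of~\cite{HLP}. The converse will be
proved for the demanding Definition~\ref{theory}, and so the choice of
definition does not affect $\Real(\Gamma)$.

\begin{ex}\label{triangle}
The triangle network has three parties, any two of which share a source. Let the
outcomes be bits, and let $P$ give probability $1/2$ to each of $000$ and $111$.
Then $P=P^p$ for the law in which all party nodes of a circuit output one common
fair bit. This law is not multiplicative, and in fact no multiplicative law
gives $P$~\cite{HLP,WSF}. Indeed, feed the first and the third party from two
different copies of their common source, and leave the rest of the triangle as
it is. By the embedding condition, each of the two agrees with the second party
almost surely. But they have no common ancestor, so by multiplicativity their
outputs are independent fair bits.
\end{ex}

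\section{The hierarchy and its limit}

\noindent In this section we fix $\Gamma$ and work with its signature. Let $\Law$
be the set of laws. There are countably many circuits up to isomorphism, so
$\Law$ is a compact convex subset of a countable product of simplices. Let
$\Law_n$ be the set of families $(p_C)$, indexed by the circuits with at most $n$
nodes, which satisfy the embedding condition. This is a polytope with an explicit
rational description.

\begin{defn}\label{level}
A real-valued function $P$ on the pairs $\lambda$ \emph{passes level $n$} of the
non-fanout hierarchy if there is $p\in\Law_n$ such that
\[
p_{C_{\lambda_1}\sqcup\dots\sqcup C_{\lambda_k}}(a_{\lambda_1},\dots,a_{\lambda_k})
=P(\lambda_1)\cdots P(\lambda_k)
\]
for all $\lambda_1,\dots,\lambda_k$ with $k|V|\le n$.
\end{defn}

For a given $P$ this is a linear program. The left-hand side also allows us to
linearize polynomials, as in~\cite{NW}. If $F$ is a real polynomial in the
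variables $P(\lambda)$, let $\widehat F(p)$ be obtained by replacing each
monomial by the corresponding left-hand side. Then $\widehat F$ is a continuous
affine function on $\Law$, and on $\Law_n$ for $n\ge|V|\deg F$. If $p$ is
multiplicative, then $\widehat F(p)=F(P^p)$.

Multiplicativity is not a linear condition. The following lemma, a form of the de
Finetti argument, shows that it need not be imposed.

\begin{lem}\label{extreme}
Every extreme point of $\Law$ is multiplicative.
\end{lem}

\begin{proof}
Let $p\in\Law$ and fix a circuit $C$. For $c\in A_C$ with $p_C(c)>0$ put
\[
p^c_D(c')=p_{C\sqcup D}(c,c')/p_C(c).
\]
Since $C$ embeds in $C\sqcup D$, each $p^c_D$ is a probability distribution. An
embedding $D\to D'$ extends to an embedding $C\sqcup D\to C\sqcup D'$, so $p^c$
is a law. Since $D$ embeds in $C\sqcup D$, we have $p=\sum_cp_C(c)\,p^c$. If $p$
is extreme, then $p^c=p$ for all these $c$, that is,
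$p_{C\sqcup D}(c,c')=p_C(c)\,p_D(c')$. When $p_C(c)=0$, both sides vanish.
\end{proof}

\begin{prop}\label{limit}
For every polynomial $F$, the numbers $v_n=\min_{\Law_n}\widehat F$, for
$n\ge|V|\deg F$, are non-decreasing and converge to the minimum of $F(P^p)$ over
all multiplicative laws $p$. This minimum is attained.
\end{prop}

\begin{proof}
The set $\Law$ is not empty, as it contains the law of independent uniform
outcomes. Restriction maps $\Law$ and $\Law_{n+1}$ into $\Law_n$, so
$v_n\le v_{n+1}\le\min_\Law\widehat F$. Choose a minimizer $p^n\in\Law_n$ for each
$n$. By a diagonal argument, a subsequence converges on every circuit. Each
instance of the embedding condition involves only two circuits, so the limit $p$
is a law, and $\widehat F(p)=\lim v_n$. Hence $\lim v_n=\min_\Law\widehat F$.

The minimizers of $\widehat F$ form a non-empty closed face of $\Law$. By the
Krein--Milman theorem this face contains an extreme point of $\Law$, which is
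multiplicative by Lemma~\ref{extreme}. On multiplicative laws,
$\widehat F(p)=F(P^p)$.
\end{proof}

\begin{cor}\label{passes}
A function $P$ passes all levels iff $P=P^p$ for a multiplicative law $p$.
\end{cor}

\begin{proof}
The restrictions of such a law show that $P$ passes all levels. Conversely, let
$F(Q)=\sum_\lambda(Q(\lambda)-P(\lambda))^2$. If $p\in\Law_n$ shows that $P$
passes level $n\ge2|V|$, then $\widehat F(p)=F(P)=0$. So $v_n\le0$ for all such
$n$. By Proposition~\ref{limit} some multiplicative law $p$ has $F(P^p)\le0$,
that is, $P^p=P$.
\end{proof}

\section{The theory of a law}

\noindent We now turn a multiplicative law into a theory. Throughout, $p$ is a
multiplicative law on an arbitrary signature. The systems will be the finite
words of types, with concatenation as tensor product and the empty word as $I$.

\begin{const}\label{free}
Let $S$ and $T$ be words. An \emph{open circuit} from $S$ to $T$ consists of a
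finite set of nodes labelled by devices, and a wiring. The \emph{producers} are
the positions of $S$ and the outputs of the nodes. The \emph{consumers} are the
positions of $T$ and the inputs of the nodes. The wiring is a type-preserving
injection from the consumers to the producers. A \emph{diagram} is an open
circuit together with an outcome at each node, taken up to isomorphisms which fix
the positions of $S$ and $T$.

To compose diagrams $f:S\to T$ and $g:T\to U$, take the disjoint union of their
nodes. A consumer of $g$ which is wired to a position of $T$ is rewired to the
producer that feeds this position in $f$. The new wiring is again injective. The
tensor product is juxtaposition. With the evident diagrams without nodes as
identities and symmetries, this is a symmetric monoidal category. Let $u_S$ be
the unique diagram $S\to I$ without nodes. Let $f^d_a$ be the diagram from
$\In(d)$ to $\Out(d)$ which consists of one node, with label $d$ and outcome $a$,
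whose ports are wired to the corresponding positions. Every diagram is built from
these, from symmetries and from discardings, by $\circ$ and $\otimes$.

Let $\mathbf F$ be the category of formal real linear combinations of diagrams. A
diagram $I\to I$ is a circuit $C$ with an outcome $c\in A_C$. Give it the value
$\langle C,c\rangle=p_C(c)$, and extend linearly. Call a morphism $f:S\to T$ of
$\mathbf F$ \emph{null} if
\[
\langle\eta\circ(f\otimes\id_R)\circ\rho\rangle=0
\]
for all words $R$ and all diagrams $\rho:I\to S\otimes R$ and
$\eta:T\otimes R\to I$. Let $\Th(p)$ be the quotient of $\mathbf F$ by the null
morphisms.

The \emph{basic tests} are the identities, the symmetries, the discardings, the
finite probability distributions, and the families $(f^d_a)_{a\in A_d}$. The
tests of $\Th(p)$ are the families obtained from these by finitely many
applications of the operations in (T2).
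\end{const}

\begin{thm}\label{is-theory}
$\Th(p)$ is a theory. In it, the diagram given by a circuit $C$ and an outcome
$c$ is the scalar $p_C(c)$.
\end{thm}

\begin{proof}
The null morphisms form a subspace of each hom-set. If $f$ is null, so are
$g\circ f$ and $f\circ g$, since $g\otimes\id_R$ can be absorbed into $\eta$ or
$\rho$. Also $f\otimes\id_U$ is null, since $U$ can be absorbed into $R$. Using
symmetries and composition, it follows that $f\otimes g$ and $g\otimes f$ are
null. So the quotient is a symmetric monoidal category with bilinear operations.

If $f:I\to I$, then $\eta\circ(f\otimes\id_R)\circ\rho=f\otimes(\eta\circ\rho)$.
By multiplicativity its value is $\langle f\rangle\langle\eta\circ\rho\rangle$.
The empty diagram has value $1$. Hence $f$ is null iff $\langle f\rangle=0$, and
$\langle\cdot\rangle$ identifies $\mathrm{End}(I)$ with $\R$. This also proves
the second assertion.

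Conditions (T1) and (T2) hold by construction. For (T4), consider first a basic
test $(f^d_a)_a$, and diagrams $\rho$ and $\eta$ of the appropriate types. The
diagrams
\[
\eta\circ\bigl((u_{\Out(d)}\circ f^d_a)\otimes\id_R\bigr)\circ\rho
\qquad(a\in A_d)
\]
have the same underlying circuit. They differ only in the outcome of the
displayed node, and this node is terminal. Deleting it gives the diagram
$\eta\circ(u_{\In(d)}\otimes\id_R)\circ\rho$. By the embedding condition,
$\sum_au_{\Out(d)}\circ f^d_a-u_{\In(d)}$ is null. The other basic tests clearly
satisfy (T4). The property is preserved by coarse-graining and by parallel
composition. It is preserved by controlled composition because
\[
\sum_a\sum_bu_U\circ g^a_b\circ f_a=\sum_au_T\circ f_a=u_S .
\]
This proves (T4).

By induction on the construction of tests, every event is a combination of
diagrams with non-negative coefficients. So the events of a test from $I$ to $I$
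are non-negative numbers, and they sum to $1$ by (T4). Every distribution is a
basic test, and (T3) follows. Finally, every diagram is an event of a test
obtained by composing basic tests. Hence the events span, and the separation
property in (T5) is the definition of the quotient.
\end{proof}

Thus the pairing between states and effects on each system, which is a Chu space
over $\R$, is collapsed for all systems at once. Positivity under adaptive
strategies needs no separate argument, because each branch of such a strategy is
an ordinary circuit.

\begin{thm}\label{complete}
Let $\Gamma$ be a causal structure. The following are equivalent.
\begin{enumerate}
\item $P\in\Real(\Gamma)$.
\item $P$ passes all levels of the non-fanout hierarchy.
\item $P=P^p$ for a multiplicative law $p$.
\end{enumerate}
\end{thm}

\begin{proof}
By Corollary~\ref{passes}, (2) and (3) are equivalent, and by
Proposition~\ref{sound}, (1) implies (3). Assume (3). In $\Th(p)$, assign to each
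system edge $e$ the one-letter word $e$, and to each device $d$ the test
$(f^d_a)_a$. By Theorem~\ref{is-theory}, the correlation of this realization takes
the value $p_{C_\lambda}(a_\lambda)=P(\lambda)$ at $\lambda$.
\end{proof}

In practice one often adds further valid constraints to Definition~\ref{level},
for instance the factorization of marginals on circuits without common ancestors.
Theorem~\ref{complete} shows that all such strengthenings have the same limit.

\begin{cor}\label{opt}
The set $\Real(\Gamma)$ is compact. For every polynomial $F$, the linear programs
$\min_{\Law_n}\widehat F$ converge from below to $\min_{\Real(\Gamma)}F$. In
particular they converge to the squared Euclidean distance from a given $P$ to
$\Real(\Gamma)$. For rational $P$, non-realizability is semi-decidable.
\end{cor}

\begin{proof}
The multiplicative laws form a closed subset of $\Law$, and $\Real(\Gamma)$ is
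its image under the continuous map $p\mapsto P^p$. The second assertion is
Proposition~\ref{limit}, and the third is a special case. For the last, run the
rational linear programs of Definition~\ref{level} until one is infeasible.
\end{proof}

Suppose that we are given a family of signatures, each with a multiplicative law.
A circuit over the disjoint union of the signatures splits uniquely into circuits
over the individual ones, almost all of them empty. The product of the given
distributions is then a multiplicative law on the union. We call it the \emph{sum}
of the given laws.

\begin{cor}\label{universal}
There is one theory which realizes every $P\in\Real(\Gamma)$, for every $\Gamma$.
\end{cor}

\begin{proof}
Take one $\Gamma$ from each isomorphism class, and for each $P\in\Real(\Gamma)$
take a copy of the signature of $\Gamma$ with a multiplicative law giving $P$.
Apply Theorem~\ref{is-theory} to the sum of these laws.
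\end{proof}

\section{Local tomography}

\noindent In $\Th(p)$ there may be no way of measuring a single wire except to
discard it. In this section we add such measurements, and we perturb the law so
that they separate all states.

Fix a countable signature, a multiplicative law $p$ on it, and a number
$\delta_d\in(0,1]$ for each device $d$. For each type $e$ we add countably many
new devices, called \emph{probes}, with input set $\{e\}$, no outputs, outcome set
$\{0,1\}$ and $\delta_d=1$. We extend $p$ by giving the probe nodes independent
uniform outcomes. Since probe nodes are terminal, this is a multiplicative law on
the enlarged signature, which we use from now on.

\begin{const}\label{perturb}
A \emph{tagging} of a circuit $C$ is a map $t$ from its nodes to $\{1,2,\dots\}$.
In a random tagging the tags are independent, and equal $k$ with probability
$2^{-k}$. The \emph{history} $h_i=h_i(t)$ of a node $i$ is the isomorphism class
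of the circuit formed by the ancestors of $i$, with their tags and with $i$
distinguished. There are countably many histories. A \emph{kernel} $W$ assigns to
each history $h$ a probability distribution $W_h$ on the outcome set of its
distinguished node. The kernels form a compact metrizable convex set
$\mathcal W$.

For $W\in\mathcal W$ and a circuit $C$, let $q^W_C$ be the distribution of the
following outcome. Draw $c$ from $p_C$ and, independently, a random tagging $t$.
Then, independently for each node $i$, keep $c_i$ with probability
$1-\delta_{d_i}$, and otherwise replace it by a sample from $W_{h_i(t)}$.
\end{const}

Embeddings preserve histories, and disjoint circuits have independent tags. So
$q^W$ is a multiplicative law. We have also
\begin{equation}\label{close}
|q^W_C(c)-p_C(c)|\le\sum_{i\in C}\delta_{d_i}.
\end{equation}

It is convenient to change the basis of outcomes. For each device $d$ fix an
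element $o_d\in A_d$. For $b\in A_d\setminus\{o_d\}$ define $\chi_b:A_d\to\R$ by
$\chi_b=1_{\{b\}}-1/|A_d|$. Together with the constant function $1$, these form a
basis of $\R^{A_d}$. A \emph{marked circuit} $D$ is a circuit with a set $M(D)$ of
marked nodes and a mark $b_i\in A_{d_i}\setminus\{o_{d_i}\}$ for each $i\in M(D)$.
It is \emph{reduced} if all its terminal nodes are marked. In that case every node
is an ancestor of a marked node. The \emph{moment} of $D$ is
\[
m_W(D)=\sum_{c\in A_D}q^W_D(c)\prod_{i\in M(D)}\chi_{b_i}(c_i).
\]
Moments are multiplicative under disjoint unions. Put
$z_{h,b}=W_h(b)-1/|A_d|$, where $d$ labels the distinguished node of $h$ and
$b\ne o_d$. Expanding according to the set $J$ of marked nodes whose outcome is
replaced, we get
\begin{equation}\label{moment}
m_W(D)=\sum_{J\subseteq M(D)}\gamma_{D,J}\;
\mathbb E_t\prod_{i\in J}z_{h_i(t),b_i},
\end{equation}
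where the $\gamma_{D,J}$ do not depend on $W$, and
$\gamma_{D,M(D)}=\prod_{i\in M(D)}\delta_{d_i}>0$. The expectation is a uniformly
convergent series. So $m_W(D)$ is continuous in $W$, and its restriction to any
line segment in $\mathcal W$ is a polynomial.

\begin{lem}\label{linear}
The functions $W\mapsto m_W(D)$, for pairwise non-isomorphic reduced marked
circuits $D$, are linearly independent.
\end{lem}

\begin{proof}
Suppose that $\sum_j\alpha_jm_W(D_j)=0$ for all $W$, where the sum is finite and
non-empty and all $\alpha_j\ne0$. Among the $D_j$ with the largest number of
marked nodes, choose one with the largest number of nodes. Call it $D$, and let
$\mu=|M(D)|$. Fix an injective tagging $t_0$ of $D$. The histories $h_i(t_0)$,
$i\in M(D)$, are distinct. Consider the kernels for which all the $z_{h,b}$
vanish except for the $\mu$ variables $z_{h_i(t_0),b_i}$, $i\in M(D)$. These
variables range freely over a neighbourhood of $0$, and by~\eqref{moment} each
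$m_W(D_j)$ is a polynomial in them of degree at most $|M(D_j)|\le\mu$. Let $Z$ be
the product of the $\mu$ variables. Its coefficient in $m_W(D)$ is positive,
since only $J=M(D)$ contributes, all contributions are non-negative, and $t_0$
has positive probability.

Suppose that $Z$ occurs in $m_W(D')$, where $D'$ is one of the $D_j$. Then
$|M(D')|=\mu$, and there are a tagging $t$ of $D'$ and a bijection
$\sigma:M(D')\to M(D)$ which preserves marks and satisfies
$h_i(t)=h_{\sigma(i)}(t_0)$. Each node $k$ of $D'$ is an ancestor of a marked
node. So $t(k)$ is the $t_0$-tag of a node $\varphi(k)$ of $D$, which is unique
since $t_0$ is injective. On the ancestors of a marked node $i$, the map $\varphi$
is the isomorphism which witnesses $h_i(t)=h_{\sigma(i)}(t_0)$. Hence $\varphi$
extends $\sigma$ and preserves labels and feeding. It is surjective, because every
node of $D$ is an ancestor of a marked node. By the choice of $D$, the circuit
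$D'$ has no more nodes than $D$. So $\varphi$ is an isomorphism of marked
circuits, and $D'=D$. Thus the coefficient of $Z$ in $\sum_j\alpha_jm_W(D_j)$ is
not zero, a contradiction.
\end{proof}

\begin{lem}\label{generic}
There is a kernel $W$ such that the moments $m_W(D)$ of the connected non-empty
reduced marked circuits $D$, taken up to isomorphism, are algebraically
independent over $\mathbb Q$.
\end{lem}

\begin{proof}
Let $\Phi$ be a non-zero rational polynomial in variables indexed by these
circuits, and let $\Phi(W)$ be its value at their moments. A monomial evaluates
to the moment of a disjoint union, and distinct monomials give non-isomorphic
unions. By Lemma~\ref{linear}, there is $W_0$ with $\Phi(W_0)\ne0$. On the segment
from any $W$ to $W_0$, the function $\Phi$ is a non-zero polynomial. So the open
set $\{W:\Phi(W)\ne0\}$ is dense in $\mathcal W$. There are countably many $\Phi$,
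and Baire's theorem applies.
\end{proof}

\begin{prop}\label{tomographic}
For $W$ as in Lemma~\ref{generic}, the theory $\Th(q^W)$ is locally tomographic.
\end{prop}

\begin{proof}
Let $S=e_1\cdots e_n$ be a word. We show that a state of $S$ which vanishes on
every product of $n$ probe events, one on each position, is zero. For $n=0$ this
is clear, so let $n\ge1$.

A marked open circuit from $I$ to $S$ defines a state: use
$\sum_a\chi_{b_i}(a)f^{d_i}_a$ at a marked node $i$, and $\sum_af^{d_i}_a$ at an
unmarked one. These states span all states of $S$, as we have only changed basis
at each node. By (T4), an unmarked node none of whose outputs is wired to a
consumer may be deleted. A connected component which feeds no position of $S$ is a
scalar factor. Therefore every state of $S$ can be written as
\[
\rho=\sum_{j=1}^r\alpha_jD_j ,
\]
where the $D_j$ are pairwise non-isomorphic marked open circuits in which neither
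simplification is possible.

Choose $rn$ distinct probes $\pi_{k,l}$ ($1\le k\le r$, $1\le l\le n$) which occur
in no $D_j$, the probe $\pi_{k,l}$ having input type $e_l$. Let $D_{jk}$ be
obtained from $D_j$ by attaching $\pi_{k,l}$ to position $l$, for each $l$, and
marking these $n$ nodes. Then $D_{jk}$ is a reduced marked circuit, and each of
its components contains one of the probes $\pi_{k,1},\dots,\pi_{k,n}$. If $\rho$
vanishes on all products of probe events, then
\[
\sum_j\alpha_j\,m_W(D_{jk})=0\qquad(1\le k\le r).
\]
It remains to show that the matrix $(m_W(D_{jk}))$ is invertible.

Introduce a variable for each connected non-empty reduced marked circuit, and let
$x_{jk}$ be the product of the variables of the components of $D_{jk}$. For a
permutation $\tau$, the monomial $\prod_kx_{\tau(k)k}$ determines $\tau$. Indeed,
its components which contain some $\pi_{k,l}$ make up $D_{\tau(k)k}$, and from
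this we recover $D_{\tau(k)}$ by turning each node $\pi_{k,l}$ back into position
$l$. So no terms cancel in $\det(x_{jk})$, which is therefore a non-zero integer
polynomial. By Lemma~\ref{generic}, $\det(m_W(D_{jk}))\ne0$. Hence all $\alpha_j$
vanish.

A product of probe events on $S\otimes T$ is the product of an event on $S$ and an
event on $T$, and the proposition follows.
\end{proof}

\begin{thm}\label{dense}
There is a locally tomographic theory whose correlations are dense in
$\Real(\Gamma)$ for every causal structure $\Gamma$.
\end{thm}

\begin{proof}
There are countably many $\Gamma$ up to isomorphism. For each, choose a countable
dense subset of $\Real(\Gamma)$. For each $P$ in this subset and each $k\ge1$, take
a copy of the signature of $\Gamma$, with a multiplicative law giving $P$, and put
$\delta_d=1/k$ for its devices. The sum $p$ of all these laws is a multiplicative
law on a countable signature. Add probes and choose $W$ by Lemma~\ref{generic}.
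The theory $\Th(q^W)$ is locally tomographic by Proposition~\ref{tomographic}. As
in the proof of Theorem~\ref{complete}, the copy indexed by $(P,k)$ gives a
realization of $\Gamma$ in this theory. By~\eqref{close}, its correlation differs
from $P$ by at most $|V|/k$ in each coordinate.
\end{proof}

\begin{cor}
Let $F$ be continuous. If the inequality $F(P)\ge0$ holds for all correlations of
$\Gamma$ in locally tomographic theories, then it holds on all of
$\Real(\Gamma)$.\qed
\end{cor}

\section{Concluding Remarks}

\noindent Theorem~\ref{complete} identifies two descriptions of the
theory-independent constraints of a causal structure: one which quantifies over
all operational probabilistic theories, and one which refers only to rewirings of
the given devices. Three limitations should be noted. First, we give no rate of
convergence, and we do not claim that a finite level of the hierarchy suffices.
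Second, the systems which we construct are in general infinite-dimensional. Our
results do not apply to frameworks, such as that of~\cite{Barrett}, in which every
system is required to have finite dimension. Third, Theorem~\ref{dense} is a
statement about density. We do not know whether every point of $\Real(\Gamma)$ has
an exact realization in a locally tomographic theory.

\end{document}
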